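\documentclass[12pt]{amsart}

\usepackage[colorlinks=true]{hyperref}
\usepackage{amssymb}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oA}{\overline{A}}
\newcommand{\alg}{\mathrm{Alg}}
\newcommand{\balg}{\mathbf{Alg}}
\newcommand{\bCAlg}{\mathbf{CAlg}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\Cois}{\mathrm{Cois}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\bPol}{\mathbf{Pol}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\coLie}{\mathrm{coLie}}
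\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Harr}{\mathrm{Harr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\MC}{\underline{\mathrm{MC}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\nun}{\mathrm{nu}}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Derived coisotropic structures]{Derived coisotropic structures without the Swiss-cheese resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melani and Safronov proved that shifted coisotropic structures on a morphism of commutative dg algebras form the Maurer--Cartan space of a Lie algebra of relative polyvectors. We give a shorter proof, valid in the same generality, which needs no cofibrant replacement of the operad $\bP_{[n+1,n]}$. The commutative structure is kept strict, resolutions are taken in graded Lie algebras, and the main computation is a filtration of a free algebra.
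\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

This paper revisits the work of Melani and Safronov \cite{MS} on coisotropic structures in the shifted Poisson geometry of \cite{CPTVV}. We deduce their main theorem from two statements:
\begin{itemize}
\item Maurer--Cartan elements in relative polyvectors can be transported along acyclic fibrations.
\item The operad whose algebras are morphisms equipped with such an element is quasi-isomorphic to the operad of coisotropic morphisms.
\end{itemize}

\subsection*{Shifted coisotropic structures}

A subvariety of a Poisson variety is coisotropic if its ideal is closed under the bracket or, equivalently, if the bivector vanishes on its conormal bundle. Both conditions have a version for a morphism $f\colon A\to B$ of commutative dg algebras:
\begin{enumerate}
\item The pair $(A,B)$ is an algebra over the operad $\bP_{[n+1,n]}$ of \cite{Sa1}. That is, $A$ is a $\bP_{n+1}$-algebra, $B$ is a $\bP_n$-algebra, and $f$ is lifted to a $\bP_{n+1}$-morphism from $A$ to the Poisson center of $B$.
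\item There is a Maurer--Cartan element of weight at least two in the graded Lie algebra $\bPol(f,n)[n+1]$, where $\bPol(f,n)$ is the homotopy fiber of the map $\bPol(A,n)\to\bPol(B/A,n-1)$ between complexes of shifted polyvectors.
\end{enumerate}
Let $\Cois(f,n)$ be the space of structures of the first kind. The result we reprove is \cite[Theorem 4.16]{MS} (see Theorem \ref{thm:main}).

\begin{theorem}[Melani--Safronov]
There is an equivalence of spaces
\[\Cois(f,n)\cong\Map_{\balg^{gr}_{\Lie}}(k(2)[-1],\bPol(f,n)[n+1]),\]
compatible with the projections to $n$-shifted Poisson structures on $A$ and to $(n-1)$-shifted Poisson structures on $B$.
\end{theorem}

As in \cite{MS}, the algebras are unital and live in a general dg model category, $n$ is any integer, and there is no finiteness or connectivity assumption.

\subsection*{Resolutions}

The only earlier proof we know is the original one. It expresses $\Cois(f,n)$ through mapping spaces of operads, and so it needs a cofibrant replacement of $\bP_{[n+1,n]}$. To get one, it replaces the Poisson center by a brace algebra and builds a Swiss-cheese operad with a four-term differential. It then shows that this operad is a resolution by comparing two Poisson homology complexes. Finally, it extracts $\bPol(f,n)$ from the resulting $L_\infty$ algebra using a cylinder construction.

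We leave the multiplications on $A$ and $B$ and the map $f$ unresolved. The center is then a strict Poisson algebra, and relative polyvectors form a dg Lie algebra $\g(f)$ which is a twisted semidirect product (Section \ref{sect:polyvectors}). For a graded Lie algebra $L$, morphisms $L\to\g(f)$ are algebra structures over an operad $\cQ_L$. This operad is not cofibrant, but cofibrancy of $L$ is enough to transport its algebra structures along acyclic fibrations. This identifies their moduli space with $\Map(L,\g(f))$ (Section \ref{sect:transport}). When $L$ is the standard resolution of $k(2)[-1]$, free $\cQ_L$-algebras are symmetric algebras on trees, and counting vertices shows that $\cQ_L\to\bP_{[n+1,n]}$ is a quasi-isomorphism (Section \ref{sect:coisotropic}).

We assume no result of \cite{MS}, and neither the absolute case of the theorem \cite{Me} nor Poisson additivity \cite{Sa2}. The external inputs are classical Koszul duality and general facts about model categories, listed in Section \ref{sect:basic}. The constructions of \cite{MS} also give an explicit cofibrant operad and a multiplication on $\bPol(f,n)$. These do not enter the statement of the theorem, and we do not recover them.

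\subsection*{Earlier work}

The bisimplicial argument in Proposition \ref{prop:fiber} is the one Rezk used to compute spaces of algebra structures on an object \cite{Re}; see also \cite{Mu,Ya}, and \cite[Theorem 3.5]{BM} for transport of structure. We run it over commutative algebras instead of complexes, and we resolve a Lie algebra instead of an operad. Treating multiderivations as a functor from operads to graded Lie algebras, and passing to a left adjoint, is Melani's idea in the absolute case \cite{Me}; it is developed further in \cite{Ko}. The Lie algebra $\g(f)$ is a subalgebra of the one in \cite{MS}. Its compatibility with the brackets rests on an observation of Calaque and Willwacher \cite{CW}.

\section{Basic definitions}
\label{sect:basic}

\subsection{Model categories}

Fix a field $k$ of characteristic zero and an integer $n$. Our assumptions on the base category $M$ are those of \cite[Section 1.1]{MS}. It is a combinatorial, tractable, symmetric monoidal $\dg_k$-model category with cofibrant unit $\bu$. Weak equivalences are preserved by finite products, by filtered colimits and by tensoring with cofibrant objects. Pushouts along $i\otimes C$ are homotopy pushouts for every cofibration $i$ and every object $C$. The main example is the category $\dg_k$ of complexes.

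We write $\cM$ and $\balg_{\cO}(\cM)$ for the localizations of $M$ and $\alg_{\cO}(M)$. The nerve of a category, taken in a larger universe, is denoted by $|-|$. Let $\Comm^{\to}$ be the two-colored operad of morphisms of unital commutative algebras. We use the following standard facts.

\begin{enumerate}
\item[(M1)] For every colored dg operad $\cO$, the category $\alg_{\cO}(M)$ has a combinatorial model structure with fibrations and weak equivalences created in $M$. Quasi-isomorphisms of operads induce Quillen equivalences. Cofibrations between cofibrant commutative algebras are cofibrations in $M$. See \cite[Theorems 1.1 and 1.2]{PS}; the symmetric hypotheses there follow from ours, since coinvariants of finite groups are retracts.

\item[(M2)] The functor $B\mapsto\Omega^1_B\otimes_BR$ from commutative algebras over $R$ to $R$-modules is left Quillen. (Its right adjoint is the trivial square-zero extension.)

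\item[(M3)] A quasi-isomorphism $H\to H'$ of right $\Comm$-modules induces a weak equivalence $H\circ_{\Comm}B\to H'\circ_{\Comm}B$ for every cofibrant commutative algebra $B$ in $M$ \cite[Theorem 15.1.A]{Fr}.

\item[(M4)] For a model category $\cN$, the space of objects of its localization is the nerve $|w\cN|$ of the subcategory of weak equivalences \cite{DK}. The localization of $\alg_{\Comm^{\to}}(M)$ is $\Arr(\bCAlg(\cM))$ \cite[Proposition 1.3.4.25]{Lu}.

\item[(M5)] Let $S_\bullet\to T_\bullet$ be a map from a simplicial space to a simplicial set, and suppose that all simplicial operators induce weak equivalences between the fibers. Then the fiber over a vertex is the homotopy fiber of the map of realizations \cite[Proposition 1.6]{Se}.
\end{enumerate}

A $\Comm^{\to}$-algebra $A\to B$ is cofibrant if it is a cofibration between cofibrant algebras. In that case $\bu\to A$ is a cofibration in $M$ by (M1), so its cokernel $\oA$ is cofibrant. By (M2), $\Omega^1_B$ is a cofibrant $B$-module.

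The following lemma is a variant of a step in Rezk's argument.

\begin{lm}
\label{lm:nerve}
Let $\cN$ be a combinatorial model category. Let $\cF$ consist of a class of fibrant objects containing all bifibrant ones, together with the acyclic fibrations between them. Then $|\cF|\to|w\cN|$ is a weak equivalence.
\end{lm}
\begin{proof}
For cofibrant $X$, let $\cF_X$ be the category of weak equivalences $X\to Y$ with $Y\in\cF$; its morphisms are the arrows of $\cF$ under $X$. It contains a bifibrant replacement $Y_0$ of $X$. We claim that $|\cF_X|$ is contractible. After subdivision, a map from a sphere to a nerve is homotopic to one induced by a functor on a finite poset. So it suffices to connect every functor $Y\colon J\to\cF_X$ on a finite poset to the constant functor $Y_0$.

Factor $X\to Y_0\times Y$ in the injective model structure on $\cN^J$ as an acyclic cofibration $X\to T$ followed by a fibration. Each $T_j$ is bifibrant and maps to $Y_0$ and to $Y_j$ by acyclic fibrations. Since $J$ is a poset and $T\to Y_0\times Y$ is an injective fibration, $T_j\to T_{j'}\times_{Y_{j'}}Y_j$ is a fibration for $j\le j'$. Hence $T_j\to T_{j'}$ is an acyclic fibration, and $Y\leftarrow T\to Y_0$ is the required zigzag.

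Now let $\cE$ be the category of weak equivalences $X\to Y$, where $X$ ranges over the category $w\cN_c$ of cofibrant objects and weak equivalences, and $Y$ ranges over $\cF$. The projection $\cE\to w\cN_c$ is a Grothendieck fibration with fibers $\cF_X$, hence a weak equivalence by Quillen's Theorem A. Functorial cofibrant replacement gives homotopy inverses to $\cE\to\cF$ and to $w\cN_c\to w\cN$. The two resulting functors $\cE\to w\cN$ are related by a natural transformation, which proves the lemma.
\end{proof}

\subsection{Operads}

We follow \cite{LV} and suppress Koszul signs. The operad $\bP_n$ governs unital Poisson algebras with bracket of degree $1-n$, and $\Lie\{n-1\}$ is its Lie suboperad. The superscript $\nun$ means non-unital. For a complex $V$ put
\[K(V)=\bigoplus_{p\ge0}K^p(V),\qquad K^p(V)=\Sym^p(\coLie(V[1])[n]).\]
This is the cofree conilpotent counital Poisson coalgebra on $V[n+1]$. Its coproduct $\Delta$ preserves the total value of $p$, and its cobracket $\delta$, of degree $-n$, raises it by one. The \emph{length} of an element is its number of factors from $V$.

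The complex
\[\fa(V)=\Hom(K^{\ge1}(V),V[n+1])\]
is a dg Lie algebra acting on $K(V)$ by coderivations. Its Maurer--Cartan elements supported in length at least two are the algebra structures over the Koszul resolution $\bP_{n+1}^\infty$ of $\bP_{n+1}^{\nun}$. The components on $K^1(V)$ generate the suboperad $C_\infty$ of homotopy commutative algebras. Such an element twists the differential of $K^{\ge1}(V)$, giving the \emph{bar complex}. The subcomplex $K^1(V)$ is the bar complex of the underlying $C_\infty$-algebra.

The operads $\bP_{n+1}^{\nun}$, $\Comm^{\nun}$ and $\Lie$ are Koszul. We use this in the following form \cite[Theorem 6.6.2 and Sections 13.1--13.3]{LV}.
\begin{enumerate}
\item[(K1)] The maps $\bP^\infty_{n+1}\to\bP^{\nun}_{n+1}$, $C_\infty\to\Comm^{\nun}$ and $L_\infty\to\Lie$ are quasi-isomorphisms.
\item[(K2)] The projections to $V[n+1]$ from the bar complexes $K^{\ge1}(\bP^{\nun}_{n+1}(V))$ and $K^1(\Sym^{\ge1}(V))$ are quasi-isomorphisms.
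\end{enumerate}

Let $\cO$ be an augmented operad and $Y$ a symmetric sequence, possibly nonzero in arity zero. The coproduct $\cO*\Free(Y)$ is a direct sum over trees whose vertices are labeled by $Y$ or by the augmentation ideal of $\cO$, with no two $\cO$-vertices adjacent. The K\"unneth formula and exactness of coinvariants therefore give:
\begin{enumerate}
\item[(K3)] $\cO*\Free(Y)$ preserves quasi-isomorphisms in $\cO$ and in $Y$.
\end{enumerate}
We grade this operad by \emph{level}: a $Y$-vertex has level $1$, and an $\cO$-vertex with $q$ inputs has level $q-1$.

\subsection{Lie algebras}

A graded Lie algebra is a dg Lie algebra $\g$ with a weight grading for which the bracket has weight $-1$. Put $\g^{\ge2}=\prod_{w\ge2}\g(w)$. Let $\Lambda$ be freely generated by elements $x_w$ of degree $1$ and weight $w\ge2$, with
\[\d x+\tfrac12[x,x]=0,\qquad x=\sum_w x_w.\]
It is cofibrant, since $\d x_w$ involves only earlier generators. It is the Koszul complex of the operad $\Lie$ evaluated on $k(2)[-1]$, the line of weight $2$ and degree $1$. So $\Lambda\to k(2)[-1]$ is a quasi-isomorphism. Mapping $\Lambda$ to the simplicial resolution $\g\otimes\Omega_\bullet$, where $\Omega_\bullet$ denotes polynomial forms on simplices, we get as in \cite{Me}
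\begin{equation}
\label{eq:MC}
\Map(k(2)[-1],\g)\cong\Map(\Lambda,\g)\cong\MC(\g^{\ge2}).
\end{equation}
The same holds for graded $L_\infty$ algebras, using the free $L_\infty$ algebra on a Maurer--Cartan element $x$ and \cite[Lemma 6.5.14]{LV}. In particular, these spaces depend only on the quasi-isomorphism type of the part of $\g$ in weights at least two.

\section{Relative polyvectors}
\label{sect:polyvectors}

\subsection{A strict model}
\label{sect:strict}

Let $f\colon A\to B$ be a morphism of commutative algebras, for the moment in $\dg_k$. Multiderivations of $B$ form a $\bP_{n+1}$-algebra under the Schouten bracket:
\[Z=\prod_{q\ge0}Z^q,\qquad Z^q=\Hom_B(\Sym^q_B(\Omega^1_B[n]),B).\]
Maps from a Poisson coalgebra to a Poisson algebra carry the convolution bracket
\[[\phi,\psi]=[-,-]\circ(\phi\otimes\psi)\circ\Delta+\mathrm{mult}\circ(\phi\otimes\psi)\circ\delta,\]
and coderivations act on them by precomposition. So we have a dg Lie algebra
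\begin{equation}
\label{eq:semidirect}
\fa(A)\ltimes\Hom(K(A),Z)[n].
\end{equation}
An element is a family of \emph{components}, each defined on the length $m$ part of some $K^p(A)$. A component with values in $A$ has \emph{weight} $p$ and \emph{order} $m-1$. A component with values in $Z^q$ has weight $p+q$ and order $m$. The bracket has weight $-1$ and order $0$.

The multiplication $\mu$ of $A$ and the map $f\colon A\to B=Z^0$ form a Maurer--Cartan element of weight $1$ and order $1$. The operator $\partial=[\mu+f,-]$ is the sum of three kinds of terms:
\begin{itemize}
\item the Harrison differential in each of the $p$ arguments, with coefficients in the $A$-module $A$ or $Z$;
\item the map $\alpha\mapsto\pm f\circ\alpha$ from the first summand to the second;
\item Schouten brackets $\pm[f(a),\phi(\dots)]$.
\end{itemize}
Call an element \emph{normalized} if it vanishes whenever an input from $A$ is the unit, that is, if it factors through $K(\oA)$. A bracket of two normalized elements is normalized, because each input is fed to one of them. The operator $\partial$ also preserves normalized elements. For the first kind of term this is the usual fact about Hochschild cochains, for the second it is clear, and for the third it follows from $[1,-]=0$.

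\begin{defn}
The graded Lie algebra $\g(f)$ consists of the normalized elements of \eqref{eq:semidirect} in weights at least two, with differential $\d+\partial$.
\end{defn}

It has two quotients. Projection to the first summand gives $\g_{\cA}(A)$, the normalized part of $\fa(A)$ in weights at least two, twisted by $\mu$. Evaluation at $1\in K^0(A)$ gives $\g_{\cB}(B)$, which is $Z^q[n]$ in weight $q\ge2$.

A component is an equivariant family of multilinear operations, indexed by a finite-dimensional representation of $S_m$ or $S_m\times S_q$. It is subject to normalization in the inputs from $A$ and to the Leibniz rule in the inputs from $B$. We refer to equivariance, normalization and the Leibniz rule as the \emph{linear conditions}. Each component of $[\phi,\psi]$ or $\partial\phi$ is a finite sum of composites of these operations with each other and with operations of $\Comm^{\to}$.

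The same formulas therefore define a graded Lie algebra $\g(E)$ for any two-colored dg operad $E$ under $\Comm^{\to}$. The required identities hold because $E$ embeds in the endomorphism operad of a free $E$-algebra in $\dg_k$ on infinitely many generators of each color. Likewise, $\g_{\cA}$ and $\g_{\cB}$ are functors on one-colored operads under $\Comm$. For $f\colon A\to B$ in $M$ we put $\g(f)=\g(\End_{A,B})$.

In each weight, $\g(E)$ is the product of its parts of order $0,1,2,\dots$, and $\partial$ raises the order. The filtration by order is thus complete, and \emph{a map is a quasi-isomorphism if it is one on the associated graded}, where $\partial$ disappears.

\subsection{Comparison of models}

Let us recall the graded $L_\infty$ algebra $\bPol(f,n)[n+1]$, in the explicit form given in \cite[Sections 4.2 and 4.4]{MS}. Take $f$ bifibrant. Units are encoded there by curved cooperads \cite{HM}, which amounts to adding one cogenerator: $K(A)$ is replaced by $K(A^\theta)$, where $A^\theta=A\oplus\bu[1]$. Thus
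\[\bPol(A,n)[n+1]=\Hom(K(A^\theta),A[n+1]),\]
twisted by the multiplication and the unit of $A$. Twisting by the unit gives $A^\theta$ the differential of the cone of $\bu\to A$.

Let $\bZ$ be the version of $\bPol(B,n-1)$ formed with the internal Hom of $M$. It is a homotopy $\bP_{n+1}$-algebra by Tamarkin's formulas \cite{Ta,CW}. Then
\[\bPol(f,n)[n+1]=\bPol(A,n)[n+1]\oplus\Hom(K(A^\theta),\bZ)[n].\]
The brackets are the convolution brackets on each summand and the action of the first summand on the second by precomposition. The whole is twisted by the multiplication and the unit of $A$ and by $f$. The projection to $\bPol(B,n-1)[n]$ in positive weights is evaluation at $1\in K^0(A^\theta)$.

\begin{prop}
\label{prop:models}
For bifibrant $f$ there are morphisms of graded $L_\infty$ algebras
\begin{gather*}
\g(f)\to\bPol(f,n)[n+1],\\
\g_{\cA}(A)\to\bPol(A,n)[n+1],\qquad\g_{\cB}(B)\to\bPol(B,n-1)[n],
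\end{gather*}
which commute with the projections and are quasi-isomorphisms in weights at least two.
\end{prop}
\begin{proof}
Form $Z$ with internal Homs as well. The inclusion $Z\to\bZ$ is a strict morphism of homotopy $\bP_{n+1}$-algebras, as observed in \cite[Section 5]{CW}. Indeed, the product, unit and bracket restrict to the usual ones, and Tamarkin's other operations are of two kinds. Those of the first kind use a higher component of the homotopy $\bP_n$-structure of $B$, which is zero. Those of the second kind evaluate a cochain on an element involving a cobracket or the extra cogenerator, and multiderivations vanish on such elements.

The inclusion is also a weak equivalence of fibrant objects in each weight. To see this, write
\[\bZ^q=\iHom_B(\Sym^q_B(\Harr(B)[n]),B),\]
where $\Harr(B)=B\otimes\coLie(B^\theta[1])[-1]$ is the Harrison complex. The length filtration shows that it is a cofibrant $B$-module. So it suffices that $\Harr(B)\to\Omega^1_B$ be a weak equivalence. This map comes from a map of right $\Comm$-modules, so by (M3) we may take $B=\Sym(V)$ in $\dg_k$. The length filtration then lets us replace $B^\theta$ by $\Sym^{\ge1}(V)$. After filtering by the polynomial degree of the coefficient, the claim is (K2).

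Now precompose with $K(A^\theta)\to K(\oA)$ and postcompose with $Z\to\bZ$. Convolution brackets are natural for strict morphisms of the target, and the bracket with the unit kills normalized elements. So we obtain strict morphisms as in the statement, compatible with the projections. Filter the targets by order, counting length in $A^\theta$. On the associated graded our maps are induced by $Z\to\bZ$ and by the weak equivalence of cofibrant objects $A^\theta\to\oA$. Hence they are quasi-isomorphisms.
\end{proof}

\section{Transport of structure}
\label{sect:transport}

In this section $(\cC,\g)$ stands for any of the three pairs $(\Comm^{\to},\g)$, $(\Comm,\g_{\cA})$ and $(\Comm,\g_{\cB})$. Graded Lie algebras are concentrated in weights at least two.

\subsection{Operads associated to Lie algebras}

\begin{lm}
\label{lm:adjoint}
The functor $\g$, from dg operads under $\cC$ to graded Lie algebras, has a left adjoint $L\mapsto\cQ_L$. It sends acyclic cofibrations to quasi-isomorphisms.
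\end{lm}
\begin{proof}
First ignore differentials. A Lie morphism $L\to\g(E)$ is a family of elements of $E$ satisfying operadic equations. Taking these as generators and relations defines an operad $\cQ_L$ under $\cC$, with a universal morphism $\rho\colon L\to\g(\cQ_L)$.

Apply the universal property to $\cQ_L\otimes k[\epsilon]/\epsilon^2$. It shows that derivations of $\cQ_L$ vanishing on $\cC$ correspond to derivations $L\to\g(\cQ_L)$ along $\rho$. Let $\d$ correspond to $\rho\,\d_L-\partial\rho$, so that $(\d+\partial)\rho=\rho\,\d_L$. Since $\d$ anticommutes with $\partial$, we have $\d^2\rho=(\d+\partial)^2\rho=0$, and so $\d^2=0$. A morphism $\cQ_L\to E$ commutes with differentials exactly when the corresponding morphism $L\to\g(E)$ does. This gives the adjoint.

An acyclic cofibration is a retract of an inclusion $L\to L'=L*\Lie(U\oplus\d U)$. A dg morphism $\cQ_{L'}\to E$ is a dg morphism $\cQ_L\to E$ together with a linear map $U\to\g(E)$ preserving degree and weight. Hence $\cQ_{L'}$ is obtained from $\cQ_L$ by adjoining the components $y$ of a basis of $U$ and their differentials $\d y$, both subject only to the linear conditions. It is therefore graded by the number $r$ of new generators, and its part with $r=0$ is $\cQ_L$. As in \cite{Hi}, define a derivation $h$ by $h(\cQ_L)=0$, $h(y)=0$ and $h(\d y)=y$. Then $[\d,h]$ is multiplication by $r$, so the parts with $r>0$ are acyclic.
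\end{proof}

\subsection{Acyclic fibrations}

Let $\sigma=(X_0\to\dots\to X_r)$ be a chain of morphisms of $\cC$-algebras in $M$. Let $\End_\sigma\subset\prod_i\End_{X_i}$ be the suboperad of operations commuting with the arrows, and put $\g(\sigma)=\g(\End_\sigma)$. By adjunction,
\begin{equation}
\label{eq:lifts}
\Hom_{\Lie}(L,\g(\sigma))=\{\text{lifts of $\sigma$ to a chain of $\cQ_L$-algebras}\}.
\end{equation}

\begin{lm}
\label{lm:transport}
Suppose that the arrows of $\sigma$ are acyclic fibrations.
\begin{enumerate}
\item If $X_0,\dots,X_{r-1}$ are cofibrant, then $\g(\sigma)\to\g(X_r)$ is a surjective quasi-isomorphism.
\item If all $X_i$ are bifibrant, then every projection $\g(\sigma)\to\g(X_i)$ is a quasi-isomorphism.
\end{enumerate}
\end{lm}
\begin{proof}
The projections act componentwise. By the order filtration we may drop $\partial$ and treat one type of component at a time. We may also drop equivariance, since taking invariants is exact.

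For a morphism from $X=(A\to B)$ to $X'=(A'\to B')$, let $T(X,X')$ be
\[\Hom(\oA^{\otimes m},A')\qquad\text{or}\qquad\Hom_B\bigl(\oA^{\otimes m}\otimes(\Omega^1_B)^{\otimes_Bq},B'\bigr),\]
according to the type. For $\g_{\cA}$ only the first occurs, and for $\g_{\cB}$ only the second with $m=0$. The corresponding factor of $\g(\sigma)$ is the limit of
\[T(X_0,X_0)\to T(X_0,X_1)\leftarrow T(X_1,X_1)\to\dots\leftarrow T(X_r,X_r).\]

Under the hypothesis of (1), each arrow pointing right is obtained by mapping a cofibrant object or module into an acyclic fibration. It is thus a surjective quasi-isomorphism, and (1) follows by base change.

Under the hypothesis of (2), each arrow $X\to X'$ of $\sigma$ induces weak equivalences of cofibrant objects $\oA\to\overline{A'}$ and $\Omega^1_B\otimes_BB'\to\Omega^1_{B'}$, by (M1) and (M2). Since $A'$ and $B'$ are fibrant, the arrows pointing left are quasi-isomorphisms too. Now (2) follows from (1) by two-out-of-three.
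\end{proof}

\begin{cor}
\label{cor:cofibrant}
If $L$ is cofibrant, every cofibrant $\cQ_L$-algebra is cofibrant as a $\cC$-algebra.
\end{cor}
\begin{proof}
Let $X_1$ be a cofibrant $\cQ_L$-algebra. Choose an acyclic fibration of $\cC$-algebras $\sigma\colon X_0\to X_1$ with $X_0$ cofibrant. By Lemma \ref{lm:transport}(1), the structure map $L\to\g(X_1)$ lifts to $\g(\sigma)$. This makes $\sigma$ an acyclic fibration of $\cQ_L$-algebras, so it has a section. Thus $X_1$ is a retract of $X_0$.
\end{proof}

\begin{prop}
\label{prop:fiber}
Let $L$ be a cofibrant graded Lie algebra and $X$ a bifibrant $\cC$-algebra. The homotopy fiber of
\[|w\alg_{\cQ_L}(M)|\longrightarrow|w\alg_{\cC}(M)|\]
at $X$ is equivalent to $\Map(L,\g(X))$.
\end{prop}
\begin{proof}
Choose a cosimplicial resolution $L^\bullet$ with $L^0=L$. All graded Lie algebras are fibrant, so $\Hom_{\Lie}(L^\bullet,-)$ computes $\Map(L,-)$ \cite[Section 5.4]{Ho}.

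Let $\cW$ be the category of bifibrant $\cC$-algebras and acyclic fibrations. Let $\cW_j$ be its preimage in $\alg_{\cQ_{L^j}}(M)$. By Lemma \ref{lm:nerve} and Corollary \ref{cor:cofibrant}, the inclusions
\[|\cW|\to|w\alg_{\cC}(M)|,\qquad|\cW_j|\to|w\alg_{\cQ_{L^j}}(M)|\]
are weak equivalences.

The codegeneracy $L^j\to L$ has a section which is an acyclic cofibration. So $\cQ_{L^j}\to\cQ_L$ is a quasi-isomorphism by Lemma \ref{lm:adjoint}, and $|\cW_0|\to|\cW_j|$ is a weak equivalence by (M1) and (M4). We may therefore replace the map $|\cW_0|\to|\cW|$ by the realization of $S\to|\cW|$, where $S$ is the bisimplicial set $S_{r,j}=|\cW_j|_r$.

By \eqref{eq:lifts},
\[S_{r,\bullet}=\coprod_{\sigma\in|\cW|_r}\Hom_{\Lie}(L^\bullet,\g(\sigma)).\]
Lemma \ref{lm:transport}(2) shows that every simplicial operator $\theta$ induces a quasi-isomorphism $\g(\sigma)\to\g(\theta^*\sigma)$. Hence (M5) applies, and the homotopy fiber at $X$ is $\Hom_{\Lie}(L^\bullet,\g(X))$.
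\end{proof}

\section{Coisotropic structures}
\label{sect:coisotropic}

\subsection{The comparison theorem}

Recall the operad $\bP_{[n+1,n]}$ from \cite{Sa1}. An algebra over it consists of a $\bP_{n+1}$-algebra $A$, a $\bP_n$-algebra $B$ with bivector $\pi$, and a morphism of unital dg $\bP_{n+1}$-algebras
\[F\colon A\longrightarrow(Z,\d+[\pi,-]).\]
Thus the operad is generated by $\bP_{n+1}$, $\bP_n$ and the components $F_q\colon A\to Z^q$. The relations say that $F$ takes values in multiderivations and preserves the unit, the product and the bracket. The differential is $\d F_q=-[\pi,F_{q-1}]$. The component $F_0$ defines a morphism $\Comm^{\to}\to\bP_{[n+1,n]}$.

\begin{defn}
The space $\Cois(f,n)$ is the fiber at $f$ of the map of spaces of objects
\[\balg_{\bP_{[n+1,n]}}(\cM)^\sim\longrightarrow\Arr(\bCAlg(\cM))^\sim.\]
The space $\Pois(A,n)$ is the fiber at $A$ of $\balg_{\bP_{n+1}}(\cM)^\sim\to\bCAlg(\cM)^\sim$.
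\end{defn}

\begin{thm}
\label{thm:main}
For every morphism $f\colon A\to B$ of commutative algebras in $\cM$ there are equivalences
\begin{align*}
\Cois(f,n)&\cong\Map_{\balg^{gr}_{\Lie}}(k(2)[-1],\bPol(f,n)[n+1])\\
&\cong\MC(\bPol^{\ge2}(f,n)[n+1]).
\end{align*}
They extend to an equivalence between the diagram
\[\Pois(B,n-1)\longleftarrow\Cois(f,n)\longrightarrow\Pois(A,n)\]
and the diagram of Maurer--Cartan spaces of
\[\bPol^{\ge2}(B,n-1)[n]\longleftarrow\bPol^{\ge2}(f,n)[n+1]\longrightarrow\bPol^{\ge2}(A,n)[n+1].\]
\end{thm}

The proof is given in Section \ref{sect:proof}, after one more proposition.

\subsection{Rectification}

Let $\cQ$, $\cQ^{\cA}$ and $\cQ^{\cB}$ be the operads $\cQ_\Lambda$ for $\g$, $\g_{\cA}$ and $\g_{\cB}$ respectively. A $\cQ$-algebra is a morphism $f\colon A\to B$ with a Maurer--Cartan element of $\g(f)^{\ge2}$. Add $\mu+f$ to this element and write the result as $\alpha+\pi+F$. Here $\alpha\in\fa(A)$, the polyvector $\pi=\sum_{q\ge2}\pi_q$ is the value on $1\in K^0(A)$, and $F=\sum_{q\ge0}F_q$ is defined on $K^{\ge1}(A)$, with $F_q$ valued in $Z^q$. The Maurer--Cartan equation splits into
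\begin{gather}
\d\alpha+\tfrac12[\alpha,\alpha]=0,\label{eq:alpha}\\
\d\pi+\tfrac12[\pi,\pi]=0,\label{eq:pi}\\
\d F+[\alpha,F]+[\pi,F]+\tfrac12[F,F]=0.\label{eq:F}
\end{gather}
The Lie algebra $\Lambda$ is free once its differential is ignored. So $\cQ$ is generated over $\Comm^{\to}$ by the components of $\alpha$, $\pi$ and $F$ of weight at least two, subject only to the linear conditions. The three equations give its differential.

A $\bP_{[n+1,n]}$-algebra gives a solution, with $\alpha$ the product and bracket of $A$, $\pi=\pi_2$, and $F$ supported in length one. Indeed, in length one \eqref{eq:F} says that $F$ is a chain map to $(Z,\d+[\pi,-])$. In length two it says that $F$ preserves products and brackets, and in greater lengths it is empty. Normalization holds because $\{1,-\}=0$ and $F(1)=1$. We obtain a morphism $\cQ\to\bP_{[n+1,n]}$ under $\Comm^{\to}$, and likewise $\cQ^{\cA}\to\bP_{n+1}$ and $\cQ^{\cB}\to\bP_n$.

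\begin{prop}
\label{prop:rectification}
These three morphisms are quasi-isomorphisms.
\end{prop}
\begin{proof}
Let $V$ and $W$ be finite-dimensional vector spaces. Let $(A,B)$ be the free $\cQ$-algebra in $\dg_k$ on $(V,W)$, and $(A',B')$ the free $\bP_{[n+1,n]}$-algebra. The operads are the multilinear parts of their free algebras, so it suffices to show that $A\to A'$ and $B\to B'$ are quasi-isomorphisms. This also covers the one-colored operads, since $A=\cQ^{\cA}(V)$, and $B=\cQ^{\cB}(W)$ when $V=0$. All complexes below split by polynomial degree in $V\oplus W$, and all filtrations are finite in each such degree.

\emph{Step 1: the algebra $A$.} Ignoring differentials, $\bP^\infty_{n+1}=C_\infty*\Free(P)$, where $P$ consists of the generators with $p\ge2$. Let $\cR=\Comm^{\nun}*\Free(P)$ be the quotient dg operad in which the product is strict. By normalization and \eqref{eq:alpha} we have $A=k\oplus\oA$ with $\oA=\cR(V)$, whereas $A'=k\oplus\bP^{\nun}_{n+1}(V)$.

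Filter $\bP^\infty_{n+1}$ and $\cR$ by level. The differential of a generator in $P$ is a sum of trees with two vertices, so it vanishes on the associated graded. By (K1) and (K3), $\bP^\infty_{n+1}\to\cR$ is a quasi-isomorphism. By (K1) again, so is $\cR\to\bP^{\nun}_{n+1}$. Hence $A\to A'$ is a quasi-isomorphism.

\emph{Step 2: the bar complex.} Let $D=K^{\ge1}(\oA)$ be the bar complex of $(\oA,\alpha)$. By Step 1 and the length filtration, it maps quasi-isomorphically to the bar complex of $\bP^{\nun}_{n+1}(V)$. So by (K2) the projection
\[\varepsilon\colon D\longrightarrow V[n+1]\]
is a quasi-isomorphism.

As a commutative algebra, ignoring the differential, $\oA=\Sym^{\ge1}(G)$. Here $G$ is spanned by $V$ and by the trees whose root lies in $P$. Filtering by the number of factors from $G$ and using (K2), we see that
\[K^1(\oA)\longrightarrow(\oA/\oA^2)[n+1]\]
is a surjective quasi-isomorphism. Its kernel $I$ is an acyclic subcomplex of $D$ on which $\varepsilon$ vanishes. Thus $\varepsilon\colon D/I\to V[n+1]$ is also a quasi-isomorphism. Ignoring differentials, we identify $D/I$ with $G[n+1]\oplus K^{\ge2}(\oA)$.

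\emph{Step 3: the algebra $B$.} Let $Y$ be the symmetric sequence spanned in arity $q$ by symbols $F_q(x)$, where $x\in D$ for $q\ge1$ and $x\in D/I$ for $q=0$. So $Y(q)$ is the complex $D$ or $D/I$, up to a shift and a sign representation. Define $Y'$ in the same way with $x\in V[n+1]$. By Step 2, $\varepsilon\colon Y\to Y'$ is a quasi-isomorphism. We claim that, ignoring differentials,
\begin{equation}
\label{eq:free}
\begin{aligned}
B&=\Sym\bigl((L_\infty\{n-1\}*\Free(Y))(W)\bigr),\\
B'&=\Sym\bigl((\Lie\{n-1\}*\Free(Y'))(W)\bigr).
\end{aligned}
\end{equation}

Indeed, an algebra map $f\colon A\to B$ is an arbitrary linear map on $G$. So $B$ is the free commutative algebra on $W$ equipped with multiderivations $\pi_q$ and $F_q(x)\in Y(q)$, with no further relations. A multiderivation of a symmetric algebra can be prescribed arbitrarily on generators. Moreover, an algebra map intertwines two multiderivations as soon as it does so on generators. This gives the first formula.

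The second formula follows in the same way, with two remarks. A Poisson morphism out of $A'=\bP_{n+1}(V)$ is an arbitrary linear map on $V$. The Jacobi identity $[\pi,\pi]=0$ is the vanishing of a multiderivation, so it too can be checked on generators.

Grade the forests in \eqref{eq:free} by total level. In polynomial degree $e$, a forest has at most $e$ leaves and $F$-vertices altogether, so its level is at most $2e$. The Leibniz rule does not change the collection of vertices. Hence $\pi_q$ acts with level $q-1$, and each generator $F_q(x)$ acts with level $1$. Also, $F_0(I)\subset f(\oA^2)$ lies in levels at least two. We can now read off the associated graded of the decreasing filtration by level.
\begin{itemize}
\item Equation \eqref{eq:pi} preserves level and is the differential of $L_\infty\{n-1\}$.
\item Evaluate \eqref{eq:F} on $x\in D$. The last two terms have level at least two. Modulo these, the first two terms give $\d(F_q(x))=\pm F_q(\d_Dx)$, which is the differential of $Y$.
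\item The differential of $B'$ strictly raises level.
\item The map $B\to B'$ sends $\pi_2$ to the bracket and the other $\pi_q$ to zero. It sends $F_q(x)$ to $F_q(\varepsilon x)$ modulo level two. This is because the strict $F$ vanishes in lengths greater than one, and turns a product or bracket in $A'$ into an expression with at least two $F$-vertices.
\end{itemize}
Thus $B\to B'$ is a filtered map. Its associated graded is obtained from \eqref{eq:free} by applying $L_\infty\to\Lie$ and $\varepsilon\colon Y\to Y'$. This is a quasi-isomorphism by (K1) and (K3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sect:proof}

Represent $f$ by a bifibrant $\Comm^{\to}$-algebra. By (M4), $\Cois(f,n)$ is the homotopy fiber at $f$ of
\[|w\alg_{\bP_{[n+1,n]}}(M)|\longrightarrow|w\alg_{\Comm^{\to}}(M)|.\]
By Proposition \ref{prop:rectification} and (M1), we may replace $\bP_{[n+1,n]}$ by $\cQ=\cQ_\Lambda$. Proposition \ref{prop:fiber} then gives
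\[\Cois(f,n)\cong\Map(\Lambda,\g(f)).\]
Proposition \ref{prop:models} and \eqref{eq:MC} identify the right-hand side with the other two spaces in the theorem.

The same steps for $\g_{\cA}$ and $\g_{\cB}$ identify $\Pois(A,n)$ and $\Pois(B,n-1)$ with their Maurer--Cartan spaces. It remains to check that the three identifications are compatible. The functors sending $A\to B$ to $A$ and to $B$ preserve bifibrant objects, weak equivalences and acyclic fibrations. The projections $\g\to\g_{\cA}$ and $\g\to\g_{\cB}$ lift these functors to $\cQ_L$-algebras, naturally in $L$. If we use the same resolution $\Lambda^\bullet$ in all three cases, the lifts induce maps between the bisimplicial sets of Proposition \ref{prop:fiber}. On fibers these maps are given by the two projections. For $L=\Lambda$ the lifts send $(\alpha,\pi,F)$ to $\alpha$ and to $\pi$, so on $\bP_{[n+1,n]}$-algebras they are the usual forgetful functors. Finally, the maps of Proposition \ref{prop:models} commute with the projections. Every equivalence above is therefore an equivalence of diagrams. \qed

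\end{document}
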